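\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Cauchy problem for the Fokker--Planck equation\\ for incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Fokker--Planck equation for incompressible fluid is locally well posed in Sobolev spaces, in every dimension, under a Penrose condition. This includes the kinetic incompressible Euler equation. With friction and diffusion, solutions are global and relax exponentially for data near equilibrium, and for arbitrary local Maxwellian data if collisions are strong enough. Near a profile with a growing mode the problem is ill posed for all values of the coefficients.
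\end{abstract}

\subsection*{Keywords}
Fokker--Planck equation, kinetic Euler equation, Penrose condition, global solutions

\section{Introduction}

Tanski [1] applied the Gauss principle of least constraint to Brownian particles of constant spatial density and obtained the system
\[ \int n\,dv=1, \tag{1} \]
\[ \partial_t n+v\cdot\nabla_x n-\nabla p\cdot\nabla_v n=\alpha\dv_v(vn)+k\Delta_v n, \tag{2} \]
where

\noindent $n(t,x,v)$ is the density of particles, $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $v\in\mathbb R^d$;

\noindent $p(t,x)$ is the pressure, normalized to have zero mean;

\noindent $\alpha\ge0$ and $k\ge0$ measure friction and diffusion.

The derivation in [1] is formal. It yields the Maxwellian equilibrium and the linearized system, studied further in [2], but does not show that (1--2) determines a motion. The difficulty is that $p$ is only as regular as the second moments of $n$. The force thus loses a derivative in $x$, while diffusion acts only in $v$.

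For $\alpha=k=0$ the system is Brenier's kinetic Euler equation [3]. Local analytic solutions were constructed by Grenier [4], and with diffusion, for $d=1$, by Bossy, Fontbona, Jabin and Jabir [5]. The kinetic Euler equation is ill posed in Sobolev spaces near unstable profiles [6, 7]. The best existence theorem in finite regularity known to us is due to Bian and Grenier [8, Theorem 1.2]. It is local in time and assumes $d=1$, $\alpha=k=0$ and velocity profiles with one bump. In any dimension, Han-Kwan and Rousset [9] treated Penrose stable data for a different equation, in which $p=\int n\,dv$ and there is no constraint. Their solution has one derivative less than its datum. We use several of their ideas below.

We solve (1--2) for all $d\ge1$, all $\alpha,k\ge0$ and all sufficiently regular Penrose stable data, with no loss of derivatives. Section 2 replaces the constraint by a nondegenerate equation for the pressure. Sections 3 and 4 contain the linear estimates, and Section 5 the local solution (Theorem 1). Section 6 treats the linearization at the Maxwellian. Section 7 gives global solutions for small and for large data (Theorems 2 and 3). Section 8 shows that a stability condition is needed even with diffusion (Theorem 4). Each theorem is stated after the argument which proves it.

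\section{Derivation of the pressure equation}

After multiplying time by $1/\eps=\max(1,\alpha,k)$ and renaming the coefficients, (2) becomes $\T_{-\eps\nabla p}\,n=0$, where
\[ \T_E\,g=\partial_tg+\eps v\cdot\nabla_xg+E\cdot\nabla_vg-\alpha\dv_v(vg)-k\Delta_vg, \tag{3} \]
and $0<\eps\le1$, $0\le\alpha,k\le1$. All constants in Sections 2--5 are independent of $\eps,\alpha,k$.

Fix an integer $m$ and a real $r$, and define $N$, by
\[ m>\tfrac{3d}2+6,\qquad r>\tfrac d2+3,\qquad N=d+4. \]
Then $m-1>N+1+d/2$ and $m-2\ge N+1$. Put $\la v\ra=(1+|v|^2)^{1/2}$ and $\Lambda=(-\Delta_x)^{1/2}$. The space $H^s_\varrho$ has the norm
\[ \|g\|_{s,\varrho}^2=\sum_{|\beta|\le s}\|\la v\ra^\varrho\partial_{x,v}^\beta g\|_{L^2}^2, \]
and $\|g\|_s$ means $\|g\|_{s,r}$. For functions on $(0,T)\times\mathbb T^d$ we put
\[ |q|_s=\|\la\Lambda\ra^s\la\eps\Lambda\ra^{1/2}q\|_{L^2_{t,x}},\qquad |q|_-=\|\la\eps\Lambda\ra^{-1/2}q\|_{L^2_{t,x}}. \tag{4} \]
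The first is a norm on $P^s=L^2(0,T;H^{s+1/2})$. Note that $|\eps\nabla q|_-\le|q|_0$.

Let $\rho,u,J$ be the integrals of $n$, $vn$, $v\otimes v\,n$ over $v$, and let $\sigma=\rho-1$. For any $p$, the equation $\T_{-\eps\nabla p}\,n=0$ gives
\[ \partial_t\sigma+\eps\dv u=0,\qquad \partial_tu+\eps\dv J+\eps\rho\nabla p=-\alpha u. \tag{5} \]
We call $n_0$ \emph{admissible} if $\rho[n_0]=1$ and $\dv u[n_0]=0$.

Under (1), equations (5) give the Poisson equation $-\Delta p=\dv\dv J$. We shall see that this equation is degenerate, so we add terms which vanish on the constraint. Define $\Pi g$ to have zero mean and Fourier coefficients
\[ \widehat{\Pi g}(\xi)=\int(1-i\omega\cdot v)^2\,\hat g(\xi,v)\,dv,\qquad \omega=\xi/|\xi|. \tag{6} \]
Thus $\Lambda^2\Pi n=\Lambda^2\sigma-2\Lambda\dv u+\dv\dv J$. Our pressure equation is
\[ \boxed{\,p=\Pi n+Q,\qquad Q=\Lambda^{-2}\dv(\sigma\nabla p).\,} \tag{7} \]
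A solution of (1--2) satisfies (7) with $Q=0$. Conversely, (7) says that $\dv\dv J+\dv(\rho\nabla p)=2\Lambda\dv u-\Lambda^2\sigma$. Together with (5) this gives
\[ \partial_t^2\sigma+(\alpha+2\eps\Lambda)\partial_t\sigma+\eps^2\Lambda^2\sigma=0. \tag{8} \]
For admissible data $\sigma=\partial_t\sigma=0$ at $t=0$, so every Fourier coefficient of $\sigma$ stays zero. Hence (7) is equivalent to (1). This device is an analogue of Baumgarte's stabilization of constraints in mechanics [10], with a rate proportional to the frequency.

For $n\in H^m_r$ of unit density, $\re z>0$ and $|\omega|=1$, put
\[ D(x,z,\omega)=\int\frac{n(x,v)\,dv}{(z+i\omega\cdot v)^2},\qquad a=(1+z)^2D. \tag{9} \]
Writing $1-i\omega\cdot v=(1+z)-(z+i\omega\cdot v)$ and integrating by parts, we find
\[ a=1-\int\frac{(1-i\omega\cdot v)^2\,i\omega\cdot\nabla_vn}{z+i\omega\cdot v}\,dv=1-\int_0^\infty e^{-z\tau}\ell(\tau)\,d\tau, \tag{10} \]
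where $\ell(\tau)=\int e^{-i\tau\omega\cdot v}(1-i\omega\cdot v)^2\,i\omega\cdot\nabla_vn\,dv$. The function $a$ will be the symbol of (7). The same computation for the Poisson equation gives $z^2D$, which vanishes at $z=0$ for every $n$.

We call $n$ \emph{stable} if
\[ \kappa(n)=\inf_{x,\ |\omega|=1,\ \re z>0}|a(x,z,\omega)|>0. \tag{11} \]
Since $|\ell(\tau)|\le C\la\tau\ra^{-2}\|n\|_{m-2,r-1}$, we have
\[ |\kappa(n)-\kappa(n')|\le C\|n-n'\|_{m-2,r-1}. \tag{12} \]
Also, $a$ is continuous up to $\re z=0$ and tends to $1$ as $|z|\to\infty$, uniformly in $x,\omega$. So (11) is exactly the Penrose condition that $D$ has no zero with $\re z\ge0$.

We recall the classical sufficient condition [11]. Let $\varphi(y)$ be the marginal of $n(x,\cdot)$ in the direction $\omega$. Suppose that, for some $y_0$, $(y_0-y)\varphi'(y)>0$ whenever $y\ne y_0$. Then
\[ (iz-y_0)D=\int\frac{(y_0-y)\varphi'(y)}{y-iz}\,dy \]
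has positive imaginary part for $\re z\ge0$, $iz\ne y_0$. At $iz=y_0$ we have $D=\int\varphi'/(y_0-y)\,dy>0$. Hence the following are stable:
\begin{itemize}
\item local Gaussians, with any smooth mean velocity and positive definite covariance;
\item for $d\ge3$, all positive profiles which are isotropic about a velocity $u_0(x)$, monotone or not. Indeed, with $y$ measured from $\omega\cdot u_0$, we have $\varphi(y)=c\int_{|y|}^\infty n(\varrho)\varrho(\varrho^2-y^2)^{(d-3)/2}d\varrho$.
\end{itemize}

\section{Fokker--Planck equation with a given force}

We now study
\[ \T_E\,g=e(t,x)\cdot G(t,x,v)+F(t,x,v),\qquad 0<t<T, \tag{13} \]
with $E=E(t,x)$. In this section $\alpha\in[-1,1]$. We put $\eta=\|E\|_{L^1(0,T;W^{N+1,\infty})}$ and assume that $T+\eta$ is below a small constant. The drift is Lipschitz, so solutions in $L^\infty(0,T;H^0_r)$ are unique. We prove the estimates for smooth $e$. They extend by density, which also gives $g\in C([0,T];H^0_r)$.

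We begin with a version of the averaging estimate of [9]. Let
\[ K_He(t,x)=\int_0^t\!\!\int e\big(t',x-\eps(t-t')w\big)\cdot H(t,t',x,w)\,dw\,dt'. \tag{14} \]
If $\hat H$ is the Fourier transform in $(x,w)$, then
\[ \widehat{K_He}(t,\xi)=\sum_{\xi'}\int_0^t\hat e(t',\xi')\cdot\hat H\big(t,t',\xi-\xi',\eps(t-t')\xi'\big)\,dt'. \]
We have $|\hat H(l,\zeta)|\le C\|H\|_{W^{N,1}}\la l\ra^{-d-2}\la\zeta\ra^{-2}$, and also
\[ \la\eps\xi\ra^{1/2}\le C\la\xi-\xi'\ra^{1/2}\la\eps\xi'\ra^{1/2},\qquad \la\eps\xi'\ra\int_0^1\la\eps\tau\xi'\ra^{-2}d\tau\le C. \]
Young's inequality in $t$ and in $\xi$ gives
\[ |K_He|_0\le C\sup_{t,t'}\|H\|_{W^{N,1}_{x,w}}\,|e|_-. \tag{15} \]

Next we bring the moments of $g$ to the form (14). Consider
\[ dX=\eps V\,dt,\qquad dV=(E(t,X)-\alpha V)\,dt+\sqrt{2k}\,dW, \]
where $W$ is a Brownian motion. The noise is additive, so each path of $W$ defines a flow, with Jacobian $e^{-d\alpha(t-t')}$. Let $(X,V)$ be the state at time $t'<t$ of the trajectory which is at $(x,v)$ at time $t$. The propagator of $\T_E$ is
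\[ S(t,t')g(x,v)=e^{d\alpha(t-t')}\,\mathbb E\,g(X,V). \tag{16} \]
Here $X=x-\eps(t-t')w$, where $w$ is the mean of the velocity over $[t',t]$.

Let $W^*=\sup_{[0,T]}|W|$. By Gronwall's lemma, $V-v$ and $w-v$ are $O(T|v|+\eta+W^*)$. The noise disappears when the trajectory equations are differentiated in $(x,v)$. So the derivatives of $V-v$ and $w-v$ of orders $1,\dots,N+1$ are $O(T+\eta)$, uniformly in the path. In particular $v\mapsto w$ is a diffeomorphism, and the maps
\[ Y_1(x,w)=(x,v),\qquad Y_2(x,w)=(X,V) \]
differ from the identity by terms with the same bounds.

For $0\le\theta\le1$ the map $\mathrm{id}+\theta(Y_i-\mathrm{id})$ is a diffeomorphism which changes the weight $\la w\ra$ by a factor at most $C(1+W^*)$. The chain rule and integration in $\theta$ give, for every real $\varrho$,
\[ \begin{aligned}\|f\circ Y_i\|_{N,\varrho}&\le C(1+W^*)^{|\varrho|}\|f\|_{N,\varrho},\\
\|f\circ Y_i-f\|_{N,\varrho-1}&\le C(1+W^*)^{|\varrho|}(T+\eta+W^*)\|f\|_{N+1,\varrho}.\end{aligned} \tag{17} \]
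Recall that $\mathbb E(W^*)^j\le C_jT^{j/2}$.

Suppose first that $g(0)=0$ and $F=0$. By Duhamel's formula, for any $\psi(t,x,v)$,
\[ \int\psi g\,dv=K_He,\qquad H=e^{d\alpha(t-t')}\,\mathbb E\big[(\psi(t)\circ Y_1)\,(G(t')\circ Y_2)\det\nabla Y_1\big]. \tag{18} \]
The product of functions in $H^N_{-\varrho}$ and $H^N_\varrho$ lies in $W^{N,1}$. So (15) and (17) give
\[ \Big|\int\psi g\,dv\Big|_0\le C\sup_t\|\psi\|_{N,-r}\,\sup_t\|G\|_{N}\,|e|_-. \tag{19} \]
The energy inequality for (13) is
\[ \frac d{dt}\|g\|_0^2+2k\|\nabla_vg\|_0^2\le C(1+\|E\|_\infty)\|g\|_0^2+2\int e\cdot\Big(\int\la v\ra^{2r}Gg\,dv\Big)dx. \]
Its last term contains a moment of $g$. Using (19) with $\psi=\la v\ra^{2r}G$, we obtain
\[ \sup_t\|g\|_0+\sqrt k\,\|\nabla_vg\|_{L^2H^0_r}\le C\sup_t\|G\|_N\,|e|_-. \tag{20} \]
The proof of (20) works for every real value of $r$.

Suppose next that $e=0$. The ordinary energy estimate bounds the left side of (20) by $C\mathcal N$, where
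\[ \mathcal N=\|g(0)\|_0+\int_0^T\|F\|_0\,dt. \]
We estimate the moments by duality, as in the theory of Kato smoothing [13]. Let $\psi(v)$ be a polynomial of degree at most $2$, so that $\psi\in H^{N+1}_{1-r}$. For smooth $e'(t,x)$ solve $\T_E^*\phi=e'\psi$, $\phi(T)=0$. The change $(t,v)\to(T-t,-v)$ turns $\T_E^*$ into an operator (3) with $-\alpha$ in place of $\alpha$, plus a constant. So (20) with weight $-r$ gives $\sup\|\phi\|_{0,-r}\le C|e'|_-$. Since
\[ \iiint e'\psi g=\iint g(0)\phi(0)+\iiint F\phi, \]
we get $|\int\psi g\,dv|_0\le C\mathcal N$. This is the half derivative of velocity averaging [12].

Adding the two cases, we have for the general problem (13) and such polynomials $\psi$
\[ \boxed{\,\sup_t\|g\|_0+\sqrt k\,\|\nabla_vg\|_{L^2H^0_r}+\Big|\int\psi g\,dv\Big|_0\le C\Big(\mathcal N+\sup_t\|G\|_N|e|_-\Big).} \tag{21} \]

Finally, let $G_0(x,v)$ be independent of time. In (18) replace successively $G$ by $G_0$, $G_0\circ Y_2$ by $G_0$, $\psi\circ Y_1$ by $\psi$, and the two remaining factors by $1$. Each error is estimated in $W^{N,1}$ by (17). Then (15) gives
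\[ \Big|\int\psi g\,dv-K_{\psi G_0}e\Big|_0\le C\mathcal N+C\Big(\sup_t\|G-G_0\|_{N,r-1}+(\sqrt T+\eta)\|G_0\|_{N+1}\Big)|e|_-. \tag{22} \]

\section{Inversion of the pressure operator}

Let $n_0$ be admissible, $\|n_0\|_m\le R$ and $\kappa(n_0)\ge\kappa_0>0$. Constants may now depend on $R$ and $\kappa_0$. Expand (6) as $\Pi g=\sum_jc_j(-i\nabla)\int\psi_jg\,dv$. The $\psi_j$ are monomials, and the $c_j$ are homogeneous of degree $0$, with $c_j(0)=0$. By (22), the leading response of $\Pi n$ to a pressure $q$ is
\[ \K q=\sum_jc_j(-i\nabla)K_{H_j}(\eps\nabla q),\qquad H_j=\psi_j\nabla_vn_0. \tag{23} \]
As in [9], we read the Penrose condition as ellipticity with a large parameter.

The operator $\K$ is a convolution in time. Its Laplace transform is $\K(\lambda)=\sum c_j(-i\nabla)\Op(b_j)$, where $\Op(b)q=\sum_\xi b(x,\xi)\hat q(\xi)e^{i\xi\cdot x}$ and
\[ b_j(x,\xi)=\int_0^\infty e^{-\lambda\tau}\,i\eps\xi\cdot\tilde H_j(x,\eps\tau\xi)\,d\tau. \tag{24} \]
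The tilde denotes the Fourier transform in $v$. By the choice of $m$ and $r$, the functions $\la\zeta\ra^2\tilde H_j$ and $\la\zeta\ra\nabla_\zeta\tilde H_j$ are bounded in $C^{d+2}_x$. So for $\re\lambda\ge\gamma\ge1$ each $b=b_j$ satisfies
\[ \|b(\cdot,\xi)\|_{C^{d+2}}\le C,\qquad \|b(\cdot,\xi)-b(\cdot,\xi')\|_{C^{d+2}}\le C|\xi-\xi'|/\gamma. \tag{25} \]

We take operator norms with respect to $\|\la\eps\Lambda\ra^{1/2}\cdot\|_{L^2}$. If the Fourier matrix of an operator is bounded by $\nu(\xi-\xi')$, its norm is at most $C\sum_l\la l\ra^{1/2}\nu(l)$. Hence $\Op(b)$ is bounded for every $b$ satisfying (25). For two such symbols, the matrix of $\Op(b)\Op(b')-\Op(bb')$ is
\[ \sum_{l+l'=\xi-\xi'}\big(\hat b(l,\xi'+l')-\hat b(l,\xi')\big)\,\hat b'(l',\xi'). \]
Its terms are at most $C\gamma^{-1}\la l\ra^{-d-2}\la l'\ra^{-d-1}$, so this operator is $O(1/\gamma)$.

Since $b_j(x,0)=0$, (25) gives $\|b_j(\cdot,\xi')\|_{C^{d+2}}\le C|\xi'|/\gamma$. Also $|c_j(\xi)-c_j(\xi')|\le C|\xi-\xi'|/|\xi'|$ for $\xi'\ne0$. Therefore $c_jb_j$ satisfies (25), and
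\[ I-\K(\lambda)=\Op(A)+O(1/\gamma),\qquad A=1-\sum_jc_jb_j. \]
By (10), $A=a(x,\lambda/(\eps|\xi|),\xi/|\xi|)$ for $\xi\ne0$, and $A=1$ for $\xi=0$. So $1/A$ satisfies (25), and $\Op(1/A)$ inverts $I-\K(\lambda)$ on both sides up to $O(1/\gamma)$.

Fix $\gamma$ large. Then $(I-\K(\lambda))^{-1}$ is holomorphic and bounded for $\re\lambda\ge\gamma$. By the Paley--Wiener theorem it defines a causal inverse of $I-\K$, bounded in $L^2$ in time with weight $e^{-\gamma t}$. Restricting to $(0,T)$, $T\le1$, we get
\[ \boxed{\,\|(I-\K)^{-1}\|_{P^0\to P^0}\le C.\,} \tag{26} \]

The coefficients of $\K$ are too rough for it to act on $P^m$. Following Bony [14], let $\K_*$ be obtained by multiplying the Fourier matrix of $\K$ by the indicator $\chi$ of $|\xi-\xi'|\le|\xi'|/2$. For an integer $s\ge0$ and $|\beta|=s$ we claim that
\[ \|\la\Lambda\ra^s\K_*\la\Lambda\ra^{-s}-\K\|_{P^0\to P^0}\le C_sT,\qquad |\partial_x^\beta\K_*q-\K\partial_x^\beta q|_0\le C_sT|q|_s. \tag{27} \]
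Indeed, at each $t,t'$ the matrix of $\K$ is at most $C|\xi'|\la\xi-\xi'\ra^{-d-2}$. In (27) it is multiplied by
\[ \chi\la\xi\ra^s\la\xi'\ra^{-s}-1\qquad\text{or}\qquad\big(\chi(i\xi)^\beta-(i\xi')^\beta\big)\la\xi'\ra^{-s}. \]
Both factors are at most $C_s\la\xi-\xi'\ra/\la\xi'\ra$. The resulting matrices define bounded operators, and the time integral gives the factor $T$. By (26--27), for small $T$ the operator $I-\K_*$ has an inverse on $P^s$ of norm at most $2C$. It preserves zero mean.

\section{Local solution of the Fokker--Planck equation for incompressible fluid}

Let $n_0$ be as in Section 4, and let $n_0\in H^s_r$ for an integer $s\ge m$. Take $p\in P^s$ of zero mean with $|p|_m\le B$. Put $E=-\eps\nabla p$ and solve the linear problem $\T_En=0$, $n(0)=n_0$. Below, $C$ may depend on $s,R,\kappa_0$, while $C_B$ may also depend on $B$. The time $T$ is small in terms of all these.

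We have $\eta\le C\|E\|_{L^1H^{m-1}}\le CB\sqrt T$. So Section 3 applies, and the usual energy estimate gives $\sup\|n\|_{m-1}\le C$. For $1\le|\beta|\le s$,
\[ \T_E\,\partial^\beta n=\eps\nabla\partial^\beta p\cdot\nabla_vn+F_\beta. \tag{28} \]
The term $F_\beta$ contains the commutators with transport and friction, which are $O(\|n\|_s)$ in $H^0_r$. It also contains products $\partial^{\beta'}E\cdot\nabla_v\partial^{\beta-\beta'}n$ with $1\le j=|\beta'|\le s-1$. Let $l$ and $\zeta$ be the frequencies of $E$ and of $\la v\ra^rn$. Then
\[ |l|^j\la\zeta\ra^{s+1-j}\le|l|\la\zeta\ra^s+|l|^{s-1}\la\zeta\ra^2, \]
and Young's inequality bounds each product in $H^0_r$ by
\[ C\big(\|E\|_{H^{m-1}}\|n\|_s+\|E\|_{H^{s-1}}\|n\|_{m-1}\big). \tag{29} \]
Hence $\int_0^T\|F_\beta\|_0\,dt\le C_B\sqrt T(\sup\|n\|_s+|p|_s)$. Applying (21) to (28), we get
\[ \sup_t\|n\|_s\le C(\|n_0\|_s+|p|_s). \tag{30} \]
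This is proved first for smooth $p$ and rapidly decreasing smooth $n_0$, and then by approximation. By (28) and Section 3, $n\in C([0,T];H^s_r)$. The equation and (30) with $s=m$ give
\[ \sup_t\|n-n_0\|_{m-2,r-1}\le C_B\sqrt T. \tag{31} \]
Now apply (22) to (28), with $G_0=\nabla_vn_0$. For $|\beta|=s$,
\[ |\partial_x^\beta\Pi n-\K\partial_x^\beta p|_0\le C\|n_0\|_s+C_B\sqrt T(\|n_0\|_s+|p|_s). \tag{32} \]

We turn to $Q$. By (5), $\|\sigma\|_{H^{s-1}}\le CT\sup\|n\|_s$, while $\|\sigma\|_{H^s}\le C\sup\|n\|_s$. So $\|\sigma\|_{H^{s-1/2}}\le C\sqrt T\sup\|n\|_s$. The weight $w_s(\xi)=\la\xi\ra^{s-1}\la\eps\xi\ra^{1/2}$ is at most $\la\xi\ra^{s-1/2}$ and satisfies $w_s(\xi)\le Cw_s(\xi')+Cw_s(\xi-\xi')$. Therefore
\[ |Q|_s\le C\sqrt T\big(\sup\|n\|_s\,|p|_m+\sup\|n\|_m\,|p|_s\big)\le C_B\sqrt T(\|n_0\|_s+|p|_s). \tag{33} \]

Equation (7) is the fixed point problem for
\[ \Phi(p)=(I-\K_*)^{-1}(\Pi n+Q-\K_*p). \tag{34} \]
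All terms have zero mean. By (27), (32) and (33), for $j=m$ and $j=s$,
\[ |\Phi(p)|_j\le C_1\|n_0\|_j+C_B\sqrt T(\|n_0\|_j+|p|_j), \]
with $C_1$ independent of $B$. Choose $B=2C_1R$ and then $T$. Then $\Phi$ preserves the set of $p$ of zero mean with $|p|_m\le B$ and $|p|_s\le2C_1\|n_0\|_s$. This set is closed in $P^0$.

Let $(n',p')$ be a second pair of the same kind, possibly with another datum. The difference $g=n-n'$ solves $\T_{E'}g=\eps\nabla(p-p')\cdot\nabla_vn$. By (21), (22) and (31),
\[ \begin{aligned}\sup_t\|g\|_0&\le C(\|g(0)\|_0+|p-p'|_0),\\ |\Pi g-\K(p-p')|_0&\le C\|g(0)\|_0+C_B\sqrt T\,|p-p'|_0.\end{aligned} \tag{35} \]
As above, $\|\sigma-\sigma'\|_{H^{-1/2}}\le C\sqrt T\sup\|g\|_0$. Write
\[ \sigma\nabla p-\sigma'\nabla p'=\sigma\nabla(p-p')+(\sigma-\sigma')\nabla p' \]
and use $w_0(\xi)\le C\la\xi-\xi'\ra^{3/2}w_0(\xi')$. This gives
\[ |Q-Q'|_0\le C_B\sqrt T(|p-p'|_0+\sup\|g\|_0). \]
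For $g(0)=0$ these bounds and (27) show that $\Phi$ is a contraction in $P^0$ when $T$ is small. By (8), its fixed point gives a solution of (1--2). This solution remains stable by (12) and (31), and (16) shows that nonnegativity is preserved.

For two solutions of (1--2) we have $p-p'=\Pi g$. Then (26) and (35) bound their difference by $C\|g(0)\|_0$. On a short interval this argument needs only $n'\in C([0,T];H^m_r)$, since then $p'=\Pi n'$ is bounded in $H^m$. Repeating it gives uniqueness in that class. We have proved the following result, stated in the variables of (3).

\medskip\noindent\textbf{Theorem 1.} \emph{Let $d\ge1$ and $s\ge m$. Let $n_0\in H^s_r$ be admissible, with $\|n_0\|_m\le R$ and $\kappa(n_0)\ge\kappa_0>0$. There are $T,C>0$, depending only on $d,m,r,s,R,\kappa_0$, such that (1--2) has a solution
\[ n\in C([0,T];H^s_r),\qquad p\in L^2(0,T;H^{s+1/2}) \]
with datum $n_0$, and
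\[ \sup_t\|n\|_s+|p|_s\le C\|n_0\|_s,\qquad \kappa(n(t))\ge\kappa_0/2. \tag{36} \]
It is unique in $C([0,T];H^m_r)$, and nonnegative if $n_0$ is. Two such solutions satisfy
\[ \sup_t\|n-n'\|_0+|p-p'|_0\le C\|n_0-n_0'\|_0. \tag{37} \]
The solution continues in $H^s_r$ as long as $\|n(t)\|_m+1/\kappa(n(t))$ stays bounded.}
\medskip

The proof also gives the collisionless limit. Let $\eps=1$ and $r>d/2+4$, and let $n'$ solve the kinetic Euler equation with the same datum. The equation for $g$ acquires the source $\alpha\dv_v(vn')+k\Delta_vn'$. Using Section 3 with weight $r-1$, we obtain $\sup_t\|n-n'\|_{0,r-1}+|p-p'|_0\le C(\alpha+k)$.

\section{Linearization at the Maxwellian}

If $\alpha,k>0$, a change of the units of velocity and time makes $k=\alpha$. We assume this here and in Section 7. The equilibrium is then $M=(2\pi)^{-d/2}e^{-|v|^2/2}$. We work with (3). Constants may depend on $\alpha\in(0,1]$, but not on $\eps$. Consider
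\[ \T_0h=\eps\nabla q\cdot\nabla_vM+f,\qquad q=\Pi h. \tag{38} \]
The arguments below also cover $\eps=0$, when $q$ drops out of the first equation.

For $f=e\cdot G+F$ write $[f]=\sup\|G\|_N|e|_-+\int_0^T\|F\|_0\,dt$. By (22), the map $q\mapsto\Pi h$ defined by the first equation is affine, with linear part $\K+O(\sqrt T)$. Since $M$ is stable, (26) solves (38) uniquely for a fixed small $T$. By (21),
\[ \sup_t\|h\|_0+\|\nabla_vh\|_{L^2H^0_r}+|q|_0\le C(\|h(0)\|_0+[f]). \tag{39} \]

Let $Z_j(h)$ be the sum of $\|\partial^\beta h\|_0$ over those $|\beta|\le m$ which contain at most $j$ velocity derivatives. Space derivatives commute with (38), so (39) controls them and $|q|_m$. To the other derivatives we apply (21). Their commutators with $\T_0$ are $O(Z_j)$ and are absorbed for small $T$. Thus
\[ \sup_tZ_j(h)+\|Z_j(\nabla_vh)\|_{L^2_t}+|q|_m\le C\Big(Z_j(h(0))+\sum_{|\beta|\le m}[\partial^\beta f]\Big). \tag{40} \]

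Let $U(t)$ be the semigroup of (38) with $f=0$. The density $\rho[h]$ obeys (8), so $U(t)$ preserves the conditions $\rho[h]=0$, $\dv u[h]=0$. Take $h=U(t)h_0$ satisfying them. The Fourier modes in $x$ decouple, so we may assume that there are finitely many.

We pass to a Gaussian weight by a splitting in the manner of [15]. Write $h=h_1+h_2$, where
\[ (\T_0+b)h_1=0,\quad h_1(0)=h_0,\qquad \T_0h_2=bh_1-\eps\nabla q\cdot vM,\quad h_2(0)=0, \]
and $b(v)\ge0$ is smooth with compact support. Integration by parts gives
\[ \frac12\frac d{dt}\|h_1\|_0^2\le\iint\Big[\alpha\Big(\frac{\Delta\la v\ra^{2r}}{2\la v\ra^{2r}}+\frac d2-\frac{r|v|^2}{\la v\ra^2}\Big)-b\Big]\la v\ra^{2r}h_1^2. \]
Since $d/2-r<-3$, we can choose $b$ so that the square bracket is at most $-2\alpha$. Then $\|h_1(t)\|_0\le e^{-2\alpha t}\|h_0\|_0$.

For $h_2$ we use $\|h\|_M^2=\iint h^2/M$ and the Gaussian Poincar\'e inequality
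\[ \int M|\nabla_v(h/M)|^2dv\ge\int h^2/M\,dv-\rho[h]^2. \]
The constraints give $\rho[h_2]=-\rho[h_1]$ and $\dv u[h_2]=-\dv u[h_1]$. Therefore
\[ \frac12\frac d{dt}\|h_2\|_M^2+\alpha\|h_2\|_M^2\le C\|h_1\|_0^2+C\|h_1\|_0\|h_2\|_M+\eps\int\nabla q\cdot u[h_1]\,dx. \tag{41} \]
Let $Y=\sup_{t\le t_1}e^{\alpha t}\|h_2\|_M$. On $[jT,(j+1)T]$, with $jT\le t_1$, estimates (39) and (21) give
\[ |q|_0\le Ce^{-\alpha jT}(\|h_0\|_0+Y),\qquad |u[h_1]|_0\le Ce^{-2\alpha jT}\|h_0\|_0. \]
Their product bounds the integral of the last term of (41) over this interval. Multiply (41) by $e^{2\alpha t}$, integrate and sum over $j$. We get $Y^2\le C\|h_0\|_0(\|h_0\|_0+Y)$, and so $\|h(t)\|_0\le Ce^{-\alpha t}\|h_0\|_0$.

The same bound holds for space derivatives, that is for $Z_0$. To recover velocity derivatives, note that $Z_{j+1}(h)\le Z_j(h)+Z_j(\nabla_vh)$. Using (40) twice,
\[ Z_{j+1}(h(t+T))\le C\inf_{[t,t+T]}Z_{j+1}(h)\le CZ_j(h(t)). \]
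After $m$ steps we obtain, whenever $\rho[h_0]=0$ and $\dv u[h_0]=0$,
\[ \boxed{\,\|U(t)h_0\|_m\le C_0e^{-\alpha t}\|h_0\|_m.\,} \tag{42} \]

\section{Global solutions}

Let $n_0$ be admissible and let $h_0=n_0-M$ be small in $H^m_r$. By (12) and Theorem 1, the solution exists on a fixed interval $[0,T]$. The pair $h=n-M$, $q=p$ solves (38) with $f=\eps\nabla p\cdot\nabla_vh$.

Let $Y(t)$ be the left side of (40) for $j=m$, taken on $[0,t]$. It is finite by (21) and (28), and continuous in $t$. The terms of $\partial^\beta f$ are of three kinds:
\begin{itemize}
\item $\eps\nabla\partial^\beta p\cdot\nabla_vh$ is a source of the form $e\cdot G$;
\item $\eps\nabla p\cdot\nabla_v\partial^\beta h$ is bounded in $L^1H^0_r$ by $\|\nabla p\|_{L^2L^\infty}\|\nabla_v\partial^\beta h\|_{L^2H^0_r}$;
\item the remaining terms are covered by (29).
\end{itemize}
Hence $\sum[\partial^\beta f]\le CY^2$, and (40) gives $Y\le C\|h_0\|_m+CY^2$. By continuity $Y\le2C\|h_0\|_m$. Applying (40) to $h-U(t)h_0$, we find
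\[ \|h(T)-U(T)h_0\|_m\le C\|h_0\|_m^2. \]

This remainder satisfies the linear constraints, so (42) applies to it. We repeat the step as long as $h$ is small. The numbers $y_j=e^{\alpha jT}\|h(jT)\|_m$ satisfy
\[ y_j\le C_0y_0+C\sum_{i<j}e^{-\alpha iT}y_i^2. \]
For small $y_0$, induction gives $y_j\le2C_0y_0$ for all $j$. We return to the original time of (2). All values $\alpha=k\ge1$ correspond to $\alpha=k=1$ in (3), so they share the same constants.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $k=\alpha>0$. There are $\delta,C>0$ such that every admissible $n_0$ with $\|n_0-M\|_m\le\delta$ has a global stable solution of (1--2), and
\[ \|n(t)-M\|_m\le Ce^{-\alpha t}\|n_0-M\|_m. \tag{43} \]
The constants can be taken independent of $\alpha$ for $\alpha\ge1$.}
\medskip

The rate is optimal, because by (5) the total momentum $\int u\,dx$ equals $e^{-\alpha t}$ times its initial value.

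We now remove the smallness of the data. Take $\alpha=k=1$ in (3) and $\eps$ small, which is the case of strong collisions. Let $n_0\in H^{m+1}_r$ be admissible. Let $\bar n$ solve, separately at each $x$,
\[ \partial_t\bar n=\dv_v(v\bar n)+\Delta_v\bar n,\qquad \bar n(0)=n_0, \tag{44} \]
and assume that $\bar n(t)$ is stable for all $t\ge0$.

By (42) with $\eps=0$, there is $T_1$ with $\|\bar n(T_1)-M\|_m\le\delta/2$. By (12) and continuity, there are $\kappa_0>0$ and $0<\delta_1\le\delta/2$ such that $\kappa\ge\kappa_0$ for all admissible functions within distance $\delta_1$ of $\bar n([0,T_1])$ in $H^m_r$.

As long as $t\le T_1$ and $\|n-\bar n\|_m\le\delta_1$, Theorem 1 with $s=m+1$ applies with a fixed time step. So $\sup\|n\|_{m+1}$ and $\|p\|_{L^2H^{m+1}}$ are bounded independently of $\eps$. Let $\T_0\tilde n=0$, $\tilde n(0)=n_0$. Then $\T_0(n-\tilde n)=\eps\nabla p\cdot\nabla_vn$, and the energy estimate gives $\|n-\tilde n\|_m\le C\eps$.

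Moreover $\tilde n\to\bar n$ in $C([0,T_1];H^m_r)$ as $\eps\to0$. Indeed, the difference is $O(\eps)$ for smooth rapidly decreasing data, and both propagators are uniformly bounded. So for small $\eps$ we have $\|n-\bar n\|_m\le\delta_1/2$. By continuity the solution reaches $T_1$, where Theorem 2 applies.

Equation (44) preserves both classes of stable profiles listed in Section 2. In the original variables we have proved the following.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $n_0\in H^{m+1}_r$ be admissible, and let the solution of (44) be stable for all $t\ge0$. There are $\alpha_0$ and $C$, depending on $n_0$, such that for $k=\alpha\ge\alpha_0$ the system (1--2) has a global stable solution, and $\|n(t)-M\|_m\le Ce^{-\alpha t}$.}

\emph{In particular, this holds for every smooth local Gaussian with unit density and divergence-free mean velocity, of any size. For $d\ge3$ it holds for every positive admissible datum in $H^{m+1}_r$ which is isotropic about its mean velocity.}

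\section{Unstable profiles}

Fix any $\eps,\alpha,k$ in (3). Let $\mu(v)$ be a Schwartz function of integral $1$ for which $D(z_0,\omega)=0$ with $\re z_0>0$. By Hurwitz's theorem we may assume that $\omega$ is parallel to an integer vector. Let $\mu_t$ be the homogeneous solution with datum $\mu$; its pressure is zero.

Suppose that, for some $s\ge m$, $T$ and $C$, all admissible data near $\mu$ in $H^s_r$ have solutions on $[0,T]$ with
\[ \|p\|_{L^2H^m}\le C,\qquad \sup_t\|n-\mu_t\|_0+|p|_0\le C\|n_0-\mu\|_s. \tag{45} \]
We derive a contradiction.

The function $(1-i\omega\cdot v)^2/(z_0+i\omega\cdot v)$ is not affine in $v$. So there is a real $g\in C_c^\infty$ with
\[ \int g\,dv=0,\qquad\int vg\,dv=0,\qquad c_*=\int\frac{(1-i\omega\cdot v)^2g}{z_0+i\omega\cdot v}\,dv\ne0. \]
Take $\xi=|\xi|\omega\in\mathbb Z^d$ and $n_0=\mu+2\delta g\cos(\xi\cdot x)$, and let $\delta\to0$. By (45) and interpolation, $\nabla p\to0$ in $L^2L^\infty$. So a weak limit $(h,q)$ of $(n-\mu_t,p)/\delta$ satisfies
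\[ \T_0h=\eps\nabla q\cdot\nabla_v\mu_t,\qquad q=\Pi h,\qquad h(0)=2g\cos(\xi\cdot x),\qquad |q|_0\le C|\xi|^s. \]

Put $\vartheta=\eps|\xi|$ and $y(\tau)=\hat q(\tau/\vartheta,\xi)$ for $0<\tau<\sqrt\vartheta$, and let $\vartheta\to\infty$. Then $\|y\|_{L^2}\le C\vartheta^s$. By Section 3 on the time interval $(0,\vartheta^{-1/2})$,
\[ y-\ell*y=f_\vartheta+\mathcal Ey, \tag{46} \]
where $\ell$ is the kernel (10) of $\mu$. The term $f_\vartheta$ comes from $h(0)$. It is bounded in $L^2$ by (21), and by (16) it tends pointwise to $\int e^{-i\tau\omega\cdot v}(1-i\omega\cdot v)^2g\,dv$.

By (22), the causal operator $\mathcal E$ has norm $O(\vartheta^{-1/4})$ on $L^2(0,\tau)$ for every $\tau\le\sqrt\vartheta$. A decreasing weight is a superposition of indicators of such intervals. So the same bound holds for the norm $\|y\|_{(\gamma)}=\|e^{-\gamma\tau}y\|_{L^2}$.

Choose $\gamma\in(0,\re z_0)$ such that $a$ has no zero on $\re z=\gamma$. This is possible because the zeros are isolated. Extend $y$, $f_\vartheta$ and $\mathcal Ey$ by zero. Then (46) holds on $(0,\infty)$ with an extra term supported in $\tau>\sqrt\vartheta$. The weighted norm of that term is at most $Ce^{-\gamma\sqrt\vartheta}\vartheta^s\to0$. Plancherel's theorem gives
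\[ \|y\|_{(\gamma)}\le C+o(1)\|y\|_{(\gamma)}, \]
so $\|y\|_{(\gamma)}$ is bounded. Now take the Laplace transform of (46) at $z_0$. The left side gives zero, since $a(z_0)=0$. The right side tends to $c_*\ne0$. This contradiction proves the following.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $\alpha,k\ge0$. If $\mu$ is a Schwartz profile of integral $1$ and $D$ has a zero with $\re z>0$, then (45) fails in every neighbourhood of $\mu$, for all $s\ge m$, $T$ and $C$. Thus the conclusion of Theorem 1 fails near $\mu$, even if any finite loss of derivatives is allowed in (37).}
\medskip

For $\alpha=k=0$, stronger forms of ill-posedness are given in [6, 7].

We close with an example in which stability is lost. Let $d\ge2$ and $k=\alpha\ge0$ in (2). Take $n_0=M(v-L\phi(x_2)e_1)$, with $\phi$ smooth, periodic and odd. The solution of (2) with $p=0$ does not depend on $x_1$, and its integral over $v_1$ stays Maxwellian. So it satisfies (1).

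Fix $t>0$ and put $L'=Le^{-\alpha t}$. At $x_2=0$, the velocity $v_1$ is distributed as a standard Gaussian plus $L'\phi(Z)$. Here $Z$ is an independent, centred, nondegenerate Gaussian whose law does not depend on $L$ or $\phi$. By symmetry $D(z,e_1)$ is real for $z>0$, and
\[ L'^2D(L'/2,e_1)\longrightarrow\mathbb E\big(\tfrac12+i\phi(Z)\big)^{-2}\qquad(L\to\infty). \]
If $|\phi|=1$ outside a set of small measure, the limit is close to $-12/25$. Since $D>0$ for large real $z$, $D$ has a positive zero when $L$ is large. So $\kappa$ can reach zero in finite time for local Maxwellian data, and $\alpha_0$ in Theorem 3 must depend on the datum.

\section*{DISCUSSION}

The system derived in [1] defines a unique local motion for stable data and is ill posed near profiles with a growing mode. Compared with the existence theorem of [8], Theorem 1 allows every dimension, all Penrose stable profiles and collisions. We know of no earlier global existence or nonlinear stability theorem for (1--2).

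Two points go beyond the method of [9]. The pressure equation (7) has a nondegenerate symbol and propagates the constraint. The estimate (20) controls the highest derivatives of $n$, so that the solution stays in the space of its datum and can be restarted. The global theorems depend on this. Work of Carrapatoso, Han-Kwan and Rousset on singular Vlasov equations under optimal stability conditions has been announced; we have not seen it.

Our regularity threshold is not optimized: for $d=1$ we need eight derivatives, whereas [8] needs six. We do not treat profiles for which $D$ vanishes only on $\re z=0$. Nor do we justify the quasineutral limit from the Vlasov--Poisson system, which [8] does for $d=1$.

\section*{REFERENCES}

\begin{enumerate}
\item[{[1]}] I. A. Tanski. Fokker--Planck equation for incompressible fluid. arXiv:0812.2303.
\item[{[2]}] I. A. Tanski. Solution of linearized Fokker--Planck equation for incompressible fluid. arXiv:0906.0070.
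\item[{[3]}] Y. Brenier. A Vlasov--Poisson type formulation of the Euler equations for perfect incompressible fluids. INRIA research report, 1989.
\item[{[4]}] E. Grenier. Oscillations in quasineutral plasmas. Comm. Partial Differential Equations 21 (1996).
\item[{[5]}] M. Bossy, J. Fontbona, P.-E. Jabin, J.-F. Jabir. Local existence of analytical solutions to an incompressible Lagrangian stochastic model in a periodic domain. Comm. Partial Differential Equations 38 (2013). arXiv:1204.6056.
\item[{[6]}] D. Han-Kwan, T. T. Nguyen. Ill-posedness of the hydrostatic Euler and singular Vlasov equations. Arch. Ration. Mech. Anal. 221 (2016). arXiv:1507.01813.
\item[{[7]}] A. Baradat. Nonlinear instability in Vlasov type equations around rough velocity profiles. Ann. Inst. H. Poincar\'e C 37 (2020). arXiv:1811.01350.
\item[{[8]}] D. Bian, E. Grenier. On the quasineutral limit of the Vlasov--Poisson system. arXiv:2612.33960.
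\item[{[9]}] D. Han-Kwan, F. Rousset. Quasineutral limit for Vlasov--Poisson with Penrose stable data. Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016). arXiv:1508.07600.
\item[{[10]}] J. Baumgarte. Stabilization of constraints and integrals of motion in dynamical systems. Comput. Methods Appl. Mech. Engrg. 1 (1972).
\item[{[11]}] O. Penrose. Electrostatic instabilities of a uniform non-Maxwellian plasma. Phys. Fluids 3 (1960).
\item[{[12]}] F. Golse, P.-L. Lions, B. Perthame, R. Sentis. Regularity of the moments of the solution of a transport equation. J. Funct. Anal. 76 (1988).
\item[{[13]}] T. Kato. Wave operators and similarity for some non-selfadjoint operators. Math. Ann. 162 (1966).
\item[{[14]}] J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981).
\item[{[15]}] M. P. Gualdani, S. Mischler, C. Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. M\'em. Soc. Math. Fr. 153 (2017).
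\end{enumerate}

\end{document}
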